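\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Fl}{\mathcal{F}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wt}{\widetilde}

\title[Unknown principal axes]{The Calder\'on Problem for Conductivities with Unknown Principal Axes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask whether the Dirichlet-to-Neumann map determines an anisotropic conductivity in $\R^n$, $n\geq3$, with no change of variables left over, when the eigenvalues are given and the principal axes are not. We show by example that it need not. If one eigenvalue is repeated, as in a uniaxial medium, we prove that a generic smooth field of axes is determined, among all smooth competitors, by data on an arbitrary boundary patch. The eigenvalues may even be unknown functions of $n-1$ variables. For real analytic conductivities we also treat simple eigenvalues, and uniaxial media of which only the anisotropy ratio is known, under a first-order condition at one boundary point. A further criterion covers smooth conductivities with simple eigenvalues. The proofs start from the recent theorem on uniqueness up to diffeomorphism and show that the diffeomorphism is the identity.
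\end{abstract}

\maketitle

\noindent\textbf{Keywords:} Calder\'on problem, principal conductivities, uniaxial media, fibre orientation, generic uniqueness

\tableofcontents

\section{Introduction}

In \textit{electrical impedance tomography} one applies voltages to the surface of a body, records the currents, and tries to compute the conductivity inside \cite{Cal80}. Muscle, white matter, nematic liquid crystals and finely bedded rock conduct differently in different directions. Their principal conductivities can often be measured on a sample, and it is the orientation of the material inside the body that one would like to image. This article studies whether boundary measurements determine that orientation.

Let $\Omega\subset\R^n$, $n\geq3$, be a bounded connected open set with smooth boundary and outward unit normal $\nu$, and put $M=\overline\Omega$. A \textit{conductivity} is a smooth field $\sigma$ of symmetric positive definite matrices on $M$. For a nonempty open set $\Gamma\subset\partial M$, the local \textit{Dirichlet-to-Neumann (DN) map} is
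\begin{equation*}
 \Lambda_\sigma^\Gamma f=\nu\cdot\sigma\nabla\varphi|_\Gamma,
 \qquad \nabla\cdot(\sigma\nabla\varphi)=0\ \text{ in }\Omega,
 \qquad \varphi|_{\partial M}=f\in C_c^\infty(\Gamma).
\end{equation*}
As Tartar observed (see \cite{KV84}), a diffeomorphism $\Phi$ of $M$ with $\Phi|_\Gamma=\id$ produces a second conductivity
\begin{equation}\label{eq:push}
 \Phi_*\sigma=\frac{D\Phi\,\sigma\,D\Phi^T}{|\det D\Phi|}\circ\Phi^{-1}
\end{equation}
with the same DN map. It is now known that there is no other ambiguity \cite{OAI26,CFKU26}. The data therefore determine an abstract Riemannian manifold, but not the position or the orientation of any interior feature. The remaining problem, raised for instance by Breckon \cite{Bre92}, is to find structural information about the anisotropy that makes the conductivity itself unique. We consider information about the eigenvalues only.

Fix multiplicities $m_1\geq\dots\geq m_r\geq1$ with $r\geq2$ and $\sum m_j=n$. Let $\Fl$ be the compact manifold of tuples $P=(P_1,\dots,P_r)$ of orthogonal projections with $\operatorname{rank}P_j=m_j$ and $\sum P_j=I$. A \textit{field of axes} is a map $P\in C^\infty(M,\Fl)$. A conductivity is \textit{uniaxial} if its multiplicities are $(n-1,1)$ at every point. It can then be written locally as
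\begin{equation}\label{eq:uniaxial}
 \sigma=\lambda_\perp I+(\lambda_\parallel-\lambda_\perp)\,\omega\otimes\omega,
 \qquad|\omega|=1,\quad\lambda_\parallel\neq\lambda_\perp .
\end{equation}
We call $\lambda_\parallel/\lambda_\perp$ its \textit{anisotropy ratio}.

\begin{definition}[Spectral models]\label{def:model}
A \textit{spectral model} consists of multiplicities as above, an open set $\Theta\subset\R^q$ with $q\geq0$, and smooth maps $\pi:\R^n\to\R^{n-1}$ and $\lambda:\R^n\times\Theta\to(0,\infty)^r$, where the components of $\lambda$ are pairwise distinct at every point. The conductivities of the model are
\begin{equation*}
 \sigma_{\theta,P}(x)=\sum_{j=1}^r\lambda_j\bigl(x,\theta(\pi(x))\bigr)P_j(x),
 \qquad\theta\in C^\infty(\R^{n-1},\Theta),\quad P\in C^\infty(M,\Fl).
\end{equation*}
\end{definition}

For $q=0$ the eigenvalues are known functions of position. If $\Theta$ is the set of all $r$-tuples of distinct positive numbers and $\lambda(x,\vartheta)=\vartheta$, the eigenvalues are unknown functions of $\pi(x)$, such as unknown depth profiles. If in addition $\pi$ is constant, they are unknown constants. We call this last case the \textit{constant model}.

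Our main result is the following. It applies in particular to uniaxial media in $\R^3$.

\begin{theorem}[Recovery with a repeated eigenvalue]\label{thm:main}
Fix a spectral model with $m_1\geq2$. There is a residual set $\mathcal G\subset C^\infty(M,\Fl)$ with the following property. For every $P\in\mathcal G$, every $\wt P\in C^\infty(M,\Fl)$, all profiles $\theta,\wt\theta$, and every nonempty open $\Gamma\subset\partial M$,
\begin{equation*}
 \Lambda^\Gamma_{\sigma_{\theta,P}}=\Lambda^\Gamma_{\sigma_{\wt\theta,\wt P}}
 \quad\Longrightarrow\quad
 \sigma_{\theta,P}=\sigma_{\wt\theta,\wt P}\quad\text{on }M.
\end{equation*}
For the constant model, $\mathcal G$ can be chosen open and dense.
\end{theorem}

The competitor need not be generic or close to the true conductivity, and the axes are not assumed known on the boundary. Some restriction on $P$ is necessary.

\begin{theorem}[Nonuniqueness with prescribed eigenvalues]\label{thm:counter}
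Let $\sigma_0$ be a constant symmetric positive definite matrix with at least one simple eigenvalue, and let $B\Subset\Omega$ be a ball. There are conductivities $\sigma\neq\wt\sigma$ which have the eigenvalues of $\sigma_0$ at every point, equal $\sigma_0$ outside $B$, and satisfy $\Lambda_\sigma^{\partial M}=\Lambda_{\wt\sigma}^{\partial M}$.
\end{theorem}

In dimension three this covers every $\sigma_0$ that is not a multiple of the identity.

\medskip
\noindent\textbf{The overdetermined case.} Prescribing the eigenvalues of \eqref{eq:push} gives a first-order system for the $n$ components of $\Phi$. A repeated eigenvalue makes the number of equations exceed $n$. This count is not a proof, since the equations may become dependent along a solution, and in the constant model they do so along every rigid motion. In Section \ref{sec:repeated} we show that every non-conformal solution satisfies, on some open set, $n+1$ equations that can be solved for one directional derivative of $\Phi$ and one coordinate of $P$. Thus one coordinate of $P$ is formally determined by the others and by functions of $n-1$ variables. A generic field of axes has this property nowhere.

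\medskip
\noindent\textbf{The determined cases.} In dimension three there are exactly as many equations as unknowns in two natural situations. In the first, the eigenvalues are known and simple. In the second, the medium is uniaxial and only its anisotropy ratio is known, so that an arbitrary scalar factor must be recovered together with the axis. Here we argue from the boundary. The boundary values of the conductivity are at first determined only up to certain reflections, and we exclude these at a point where the reflected values coincide.

\begin{definition}[Poles]\label{def:pole}
A \textit{pole} of $\sigma$ is a point $x_0\in\partial M$ at which $\nu$ is an eigenvector for a simple eigenvalue.
\begin{enumerate}[label=(\roman*)]
\item Suppose that all eigenvalues are simple. Choose a smooth local orthonormal eigenframe $u_1,\dots,u_n$ with $u_n(x_0)=\nu(x_0)$, and put $f_i=u_i\cdot\nu$ on $\partial M$. The pole is \textit{nondegenerate} if $df_i(u_i)\neq0$ at $x_0$ for all $i<n$.
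\item Suppose that $\sigma$ has the form \eqref{eq:uniaxial}, and put $\omega_T=\omega-(\omega\cdot\nu)\nu$ on $\partial M$. The pole is \textit{nondegenerate} if the quadratic form $w\mapsto w\cdot\partial_w\omega_T(x_0)$ on $T_{x_0}\partial M$ is not a multiple of $|w|^2$.
\end{enumerate}
\end{definition}

\begin{theorem}[Recovery of analytic conductivities]\label{thm:analytic}
Let $\sigma,\wt\sigma$ be conductivities that are real analytic in a neighborhood of $M$. Assume one of the following.
\begin{enumerate}[label=\textup{(\roman*)}]
\item At every point they have the same eigenvalues, and these are simple.
\item They are uniaxial and have the same anisotropy ratio at every point.
\end{enumerate}
If $\Gamma$ contains a nondegenerate pole of $\sigma$ and $\Lambda^\Gamma_\sigma=\Lambda^\Gamma_{\wt\sigma}$, then $\sigma=\wt\sigma$.
\end{theorem}

For simple eigenvalues, analyticity can be replaced by a condition on the axes. We use the following transversality condition on the functions $f_i=u_i\cdot\nu$, which are defined locally on $\partial M$ up to sign:
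\begin{equation}\label{eq:transversal}
 \text{at each $x\in\partial M$, the covectors $df_i(x)$ with $f_i(x)=0$ are linearly independent.}
\end{equation}

\begin{theorem}[Recovery with simple eigenvalues]\label{thm:simple}
Let $\partial M$ be connected. Let $\sigma$ be a conductivity with simple eigenvalues which has a nondegenerate pole and satisfies \eqref{eq:transversal}. Suppose that there is $t\in C^\infty(M)$ such that $\nabla t$ is nowhere orthogonal to an eigenvector of $\sigma$. If a conductivity $\wt\sigma$ has the same eigenvalues as $\sigma$ at every point and $\Lambda_\sigma^{\partial M}=\Lambda_{\wt\sigma}^{\partial M}$, then $\sigma=\wt\sigma$.
\end{theorem}

If $\chi(M)\neq0$, for example if $M$ is diffeomorphic to a ball, then poles always exist. Their nondegeneracy and \eqref{eq:transversal} hold for an open dense set of axes, in both the smooth and the analytic class (Lemma \ref{lem:poles}). On a convex domain with positive principal curvatures, all hypotheses of Theorem \ref{thm:simple} hold in a $C^1$ neighborhood of any constant conductivity with simple eigenvalues. Theorem \ref{thm:counter} then shows that the hypothesis on $t$ cannot be omitted. We do not prove generic uniqueness in the full smooth class for the two determined cases, and that question remains open.

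\subsection*{Relation to previous work.} Two lines of research on anisotropic conductivities are relevant here.

\textit{Uniqueness up to a diffeomorphism.} For real analytic metrics in dimensions $n\geq3$ this is due to Lee and Uhlmann \cite{LU89} and Lassas and Uhlmann \cite{LU01}; see also \cite{LLS20}. The smooth case, with data on one patch, was proved in the recent preprint \cite{OAI26}. C\^arstea, Feizmohammadi, Krupchyk and Uhlmann \cite{CFKU26} simplified and extended the proof. All our uniqueness theorems rely on this result, which we state as Theorem \ref{thm:gauge}. For scalar conductivities the diffeomorphism is conformal and hence trivial \cite{OAI26}.

\textit{Uniqueness under structural assumptions.} Kohn and Vogelius \cite{KV84} considered one unknown eigenvalue with known eigenvectors. Families depending on one unknown scalar function were studied by Alessandrini \cite{Ale90}, Alessandrini and Gaburro \cite{AG01}, and Gaburro and Lionheart \cite{GL09}. Lionheart \cite{Lio97} treated a known conformal class by showing that the constraint forces the diffeomorphism to be the identity, and we follow the same general plan. Known eigenvectors are the subject of \cite{ALA11}. Alessandrini, de Hoop and Gaburro \cite{AdHG17} recovered piecewise constant matrices on a known partition with curved interfaces. In these works the axes are given, or are tied to one scalar function or to finitely many parameters. We know of no earlier uniqueness theorem for $n\geq3$ in which they form an unknown field with no such restriction. A question of the same kind for planar elastic travel times is studied in \cite{ISS26}.

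\textit{Tools from geometry and elasticity.} Counting jets to obtain generic obstructions is classical in the theory of isometric immersions \cite{GR70}. For simple eigenvalues our system is of the type studied by DeTurck and Yang \cite{DY84} for deformations with prescribed principal strains, and we use the diagonal hyperbolic structure that they found. The algebra behind Theorem \ref{thm:counter} is that of twinning in crystals \cite{BJ87}.

\section{Preliminaries}\label{sec:prelim}

Dot products, transposes and eigenvectors are Euclidean, and $(a\otimes b)z=(b\cdot z)a$. The letter $K$ denotes a positive constant that may change from line to line.

\subsection{Reduction to a diffeomorphism}

A conductivity corresponds to the metric
\begin{equation}\label{eq:metric}
 g=(\det\sigma)^{1/(n-2)}\sigma^{-1},\qquad\sigma=\sqrt{\det g}\,g^{-1}.
\end{equation}
If $\sigma=\sum\lambda_jP_j$, then $g=\sum\mu_jP_j$ with $\mu_j=(\det\sigma)^{1/(n-2)}/\lambda_j$. The $\mu_j$ are pairwise distinct and depend only on the $\lambda_j$. The bilinear form of $\Lambda_\sigma^\Gamma$ is the Dirichlet energy form of the $g$-harmonic extensions. The main theorem of \cite{OAI26} and its full-data corollary therefore give the following statement. It is also contained in \cite[Theorem 1.1 and Corollary 1.2(i)]{CFKU26}.

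\begin{theorem}[Uniqueness up to a diffeomorphism]\label{thm:gauge}
Let $\sigma,\wt\sigma$ be conductivities on $M$ with metrics $g,\wt g$. If $\Lambda_\sigma^\Gamma=\Lambda_{\wt\sigma}^\Gamma$, there is a diffeomorphism $\Phi:M\to M$, smooth up to the boundary, with $\Phi|_\Gamma=\id$ and $g=\Phi^*\wt g$.
\end{theorem}

Write $F=D\Phi$ and $C=F^TF$. If $\wt g(\Phi(x))$ has the eigenvalue $\wt\mu_j$ with multiplicity $m_j$, then
\begin{equation}\label{eq:corank}
 g-\wt\mu_jC=F^T(\wt g\circ\Phi-\wt\mu_jI)F,\qquad
 \dim\ker(g-\wt\mu_jC)=m_j .
\end{equation}
The second relation does not involve the axes of $\wt g$.

\subsection{Equations for the eigenvalues}

Let $A_0$ be a symmetric matrix with kernel $N$. Write a nearby symmetric matrix $A$ in blocks with respect to $N\oplus N^\perp$, and let $S(A)=A_{11}-A_{12}A_{22}^{-1}A_{21}$ be the Schur complement. Then
\begin{equation}\label{eq:schur}
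 \dim\ker A=\dim N\iff S(A)=0,\qquad S(A_0+B)=B_{11}+O(|B|^2).
\end{equation}
The neighborhood and the remainder are uniform when $A_0$ ranges over a compact set of matrices of constant rank.

\begin{lemma}[Strain inequality]\label{lem:strain}
Let $g=\sum\mu_jP_j$ on $M$. Suppose that $\wt g$ has the eigenvalues $s\mu_j$ with multiplicities $m_j$, where $s$ is a smooth positive function, and that $g=\Phi^*\wt g$ for a diffeomorphism $\Phi$ of $M$. Put $v=\Phi-\id$ and $\kappa=s\circ\Phi-1$. Then
\begin{equation}\label{eq:strain}
 |2u\cdot Dv\,u+\kappa|\leq K\bigl(|v|+|Dv|^2\bigr)
\end{equation}
at every $x\in M$ and for every unit eigenvector $u$ of $g(x)$.
\end{lemma}

\begin{proof}
By compactness we only need to consider points where $|v|+|Dv|$ is small. Taking determinants in $g=\Phi^*\wt g$ gives $\kappa=O(|v|+|Dv|)$. Hence $g-\wt\mu_jC=(g-\mu_jI)+B_j$, where
\begin{equation*}
 B_j=\mu_jI-(1+\kappa)(\mu_j\circ\Phi)C
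 =-\mu_j(Dv+Dv^T+\kappa I)+O(|v|+|Dv|^2).
\end{equation*}
By \eqref{eq:corank} and \eqref{eq:schur} we have $P_jB_jP_j=O(|B_j|^2)$, which gives \eqref{eq:strain}.
\end{proof}

\subsection{Thin sets of jets}

Let $d=\dim\Fl$, and let $J^k$ be the manifold of $k$-jets of maps $\R^n\to\Fl$. Its dimension is $n+d\binom{n+k}{n}$. Call a subset of $J^k$ \textit{thin} if it is contained in a countable union of smooth images of manifolds of dimension less than $d\binom{n+k}{n}$.

Let $\mathcal A_k$ be the space of polynomial maps $\R^n\to\mathfrak{so}(n)$ of degree at most $k$. For $W\in\mathcal A_k$ set
\begin{equation*}
 R_W=(I+W)(I-W)^{-1},\qquad P^W_j=R_WP_jR_W^T.
\end{equation*}
If $P$ is real analytic, so is $P^W$.

\begin{lemma}[Generic avoidance]\label{lem:avoid}
Let $\mathcal B\subset J^k$ be thin and $P\in C^\infty(M,\Fl)$. For almost every $W\in\mathcal A_k$ we have $j^kP^W(M)\cap\mathcal B=\emptyset$.
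\end{lemma}

\begin{proof}
Extend $P$ to an open neighborhood of $M$. The Cayley transform is a local diffeomorphism, $SO(n)$ acts transitively on $\Fl$, and $\mathcal A_k$ realizes every $k$-jet at every point. Hence $(x,W)\mapsto j^kP^W(x)$ is a submersion. Let $\phi:Y\to J^k$ be smooth with $\dim Y<\dim J^k-n$. The set of triples $(x,W,y)$ with $j^kP^W(x)=\phi(y)$ is a manifold of dimension
\begin{equation*}
 n+\dim\mathcal A_k+\dim Y-\dim J^k<\dim\mathcal A_k .
\end{equation*}
Its projection to $\mathcal A_k$ has measure zero. Now take a countable union.
\end{proof}

\begin{lemma}[Existence and nondegeneracy of poles]\label{lem:poles}
Consider either simple eigenvalues or the uniaxial multiplicities. If $\chi(M)\neq0$, every field of axes has a pole. The condition that all poles be nondegenerate, together with \eqref{eq:transversal} in the case of simple eigenvalues, is $C^1$ open. For every $P$ it holds for $P^W$ for almost every $W\in\mathcal A_1$.
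\end{lemma}

\begin{proof}
The unit eigenvectors for one simple eigenvalue form a double cover $M'$ of $M$, which carries a tautological unit vector field. If there is no pole, this field is nowhere normal to $\partial M'$. Interpolating linearly with the outward normal in a collar gives an outward pointing field without zeros. The Poincar\'e--Hopf theorem then gives $2\chi(M)=\chi(M')=0$.

The stated conditions fail on a closed subset of $J^1$, which proves openness. By Lemma \ref{lem:avoid} it remains to see that this subset is a finite union of submanifolds of codimension at least $n+1$. The condition $x\in\partial M$ has codimension one. The one-jet along $\partial M$ of the sphere-valued map $(f_1,\dots,f_n)$, respectively $\omega$, depends submersively on the one-jet of $P$. Being a pole imposes $n-1$ further conditions, and degeneracy imposes at least one more. For \eqref{eq:transversal}, the vanishing of $l\leq n-1$ of the $f_i$ imposes $l$ conditions, and the dependence of their differentials has codimension $n-l$.
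\end{proof}

\section{Recovery with a repeated eigenvalue}\label{sec:repeated}

We prove Theorem \ref{thm:main}. Throughout this section the spectral model is fixed and $m_1\geq2$. Let $\mu_j(x,\vartheta)$ be the metric eigenvalues corresponding to $\lambda_j(x,\vartheta)$, and let $g_{\theta,P}$ be the metric of $\sigma_{\theta,P}$. We first put \eqref{eq:corank} in a normal form, then count jets, and finally use the boundary condition.

\subsection{A normal form for the constraint}

Consider points
\begin{equation*}
 \zeta=(x,y,\vartheta,\wt\vartheta,P,F)\in
 \mathcal X:=\R^n\times\R^n\times\Theta\times\Theta\times\Fl\times GL(n),
\end{equation*}
and define on $\mathcal X$
\begin{equation*}
 \mu_j=\mu_j(x,\vartheta),\quad\wt\mu_j=\mu_j(y,\wt\vartheta),\quad
 g=\sum_j\mu_jP_j,\quad C=F^TF,\quad A_j=g-\wt\mu_jC.
\end{equation*}
Let $Z\subset\mathcal X$ be the set where $C$ is not a multiple of $I$ and $N_j:=\ker A_j$ has dimension $m_j$ for every $j$. On $Z$ the spaces $N_j$ vary continuously. They are the eigenspaces of $C^{-1}g$, so they are mutually $g$-orthogonal and their sum is $\R^n$.

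Write $E_i$ for the range of $P_i$. For $1\leq i\leq r$ let $Z_i\subset Z$ be the relatively closed set where $N_1=E_i$. Let $Z_0$ be the complement in $Z$ of their union. At a point of $Z_0$, the space $N_1$ contains a nonzero vector that is not an eigenvector of $g$. Indeed, otherwise $N_1$ would lie in a single $E_i$, and it would equal $E_i$ because $m_1$ is the largest multiplicity.

\begin{lemma}[Normal form]\label{lem:normal}
Let $\zeta_0\in Z_i$, $0\leq i\leq r$. There are a unit vector $\xi$, local coordinates $(p',p_d)\in\R^{d-1}\times\R$ on $\Fl$, a neighborhood $\mathcal N$ of $\zeta_0$ in $\mathcal X$, and smooth functions $\Psi_1,\Psi_2$ such that on $Z_i\cap\mathcal N$
\begin{equation}\label{eq:normal}
 F\xi=\Psi_1(x,y,\vartheta,\wt\vartheta,F|_{\xi^\perp},p'),\qquad
 p_d=\Psi_2(x,y,\vartheta,\wt\vartheta,F|_{\xi^\perp},p').
\end{equation}
\end{lemma}

\begin{proof}
All vectors below are chosen at $\zeta_0$ and then kept fixed, and all derivatives are taken at $\zeta_0$.

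\emph{Equations for $F\xi$.} Choose a unit vector $z\in N_1$. If $i=0$, require that it is not an eigenvector of $g$. Since $m_1\geq2$, none of the $N_j$ is contained in $\R z$. We can therefore choose a unit vector $\xi\perp z$ that is not orthogonal to any $N_j$. Choose a basis $e_1,\dots,e_n$ of $\R^n$ with $e_l\in N_{j(l)}$ and $\xi\cdot e_l\neq0$. Let $S_j(\zeta)$ be the Schur complement of $A_j(\zeta)$ relative to $N_j(\zeta_0)$. By \eqref{eq:schur}, the functions
\begin{equation*}
 h_l=e_l\cdot S_{j(l)}e_l,\qquad1\leq l\leq n,
\end{equation*}
vanish on $Z$ near $\zeta_0$, and their variations are $\delta h_l=e_l\cdot(\delta A_{j(l)})e_l$. The variation $\delta F=w\otimes\xi$ changes $F\xi$ and fixes $F|_{\xi^\perp}$. It gives
\begin{equation}\label{eq:varF}
 \delta h_l=-2\wt\mu_{j(l)}(\xi\cdot e_l)(Fe_l\cdot w).
\end{equation}
Thus $w\mapsto(\delta h_1,\dots,\delta h_n)$ is an isomorphism.

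We also use infinitesimal rotations $\delta P_j=[W,P_j]$ with $W\in\mathfrak{so}(n)$. For these,
\begin{equation}\label{eq:varP}
 e\cdot(\delta g)e=-2We\cdot ge,\qquad e\in\R^n.
\end{equation}

\emph{The additional equation on $Z_0$.} Put $h_0=z\cdot S_1z$, which vanishes on $Z$ near $\zeta_0$. Its derivative along $\delta F=w\otimes\xi$ is zero, by the computation in \eqref{eq:varF} and $\xi\cdot z=0$. The component of $gz$ orthogonal to $z$ is nonzero. Choose $W$ so that $Wz$ equals this component. By \eqref{eq:varP}, the derivative of $h_0$ along $W$ is nonzero.

\emph{The additional equation on $Z_i$, $i\geq1$.} Since $N_1=E_i$, the matrix $C$ acts on $E_i$ as the scalar $\mu_i/\wt\mu_1$. As $C$ is not a multiple of $I$, it has a unit eigenvector $\eta$ with a different eigenvalue, and $\eta\perp E_i$. Put
\begin{equation*}
 h_0=\eta\cdot A_1P_iz=\eta\cdot(\mu_iI-\wt\mu_1C)P_iz,
 \qquad W=\eta\otimes z-z\otimes\eta.
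\end{equation*}
The function $h_0$ vanishes on $Z_i$. Since $[W,P_i]z=\eta$, its derivative along $W$ is $\eta\cdot(\mu_iI-\wt\mu_1C)\eta\neq0$.

The derivatives of $h_1,\dots,h_n$ along $W$ vanish. If $e_l\in N_1=E_i$, then $ge_l$ is parallel to $e_l$, so \eqref{eq:varP} is zero. If $e_l\in N_j$ with $j\neq1$, then $z\cdot ge_l=0$. Since $gz=\mu_iz$, also $z\cdot e_l=0$. Hence $We_l=-(\eta\cdot e_l)z$ is orthogonal to $ge_l$, and \eqref{eq:varP} is again zero.

\emph{Conclusion.} In either case choose coordinates on $\Fl$ with $\partial/\partial p_d=[W,P]$ at the base point. The Jacobian of $(h_1,\dots,h_n,h_0)$ with respect to $(F\xi,p_d)$ is block triangular with invertible diagonal blocks. By the implicit function theorem, the common zero set of $h_0,\dots,h_n$ near $\zeta_0$ is a graph of the form \eqref{eq:normal}.
\end{proof}

\subsection{Counting jets}

\begin{proposition}[Local rigidity]\label{prop:local}
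There are an integer $k$ and a thin set $\mathcal B\subset J^k$, which is a countable union of compact sets, with the following property. Let $\Phi:U\to\wt U$ be a diffeomorphism of open subsets of $\R^n$. Let $P,\wt P$ be smooth $\Fl$-valued maps on $U,\wt U$, and suppose that $g_{\theta,P}=\Phi^*g_{\wt\theta,\wt P}$ for some profiles $\theta,\wt\theta$. If $j^kP(U)\cap\mathcal B=\emptyset$, then $\Phi$ is conformal for the Euclidean metric. For the constant model, $\mathcal B$ can be chosen closed.
\end{proposition}

\begin{proof}
Cover each $Z_i$ by countably many of the neighborhoods that Lemma \ref{lem:normal} provides for it. These covers depend only on the model.

\emph{Localization.} Suppose that $\Phi$ is not conformal. By \eqref{eq:corank}, the map
\begin{equation*}
 \zeta(x)=\bigl(x,\Phi(x),\theta(\pi(x)),\wt\theta(\pi(\Phi(x))),P(x),D\Phi(x)\bigr)
\end{equation*}
takes a nonempty open set $U'$ into $Z$. Either the open set $\zeta^{-1}(Z_0)\cap U'$ is nonempty, or $U'$ is covered by the finitely many relatively closed sets $\zeta^{-1}(Z_i)\cap U'$, $i\geq1$. In both cases some nonempty open set is mapped into a single $Z_i\cap\mathcal N$, with $\mathcal N$ from the chosen cover of $Z_i$. Use orthonormal coordinates $(x',x_n)$ with $\partial_n=\xi$. On this open set
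\begin{equation}\label{eq:CK}
 \begin{aligned}
 \partial_n\Phi&=\Psi_1(x,\Phi,\theta\circ\pi,\wt\theta\circ\pi\circ\Phi,\partial_{x'}\Phi,p'),\\
 p_d&=\Psi_2(x,\Phi,\theta\circ\pi,\wt\theta\circ\pi\circ\Phi,\partial_{x'}\Phi,p').
 \end{aligned}
\end{equation}

\emph{The parameters.} Fix $k$ and a point $x$ of this set. Consider the list
\begin{equation}\label{eq:list}
 x,\qquad\bigl(\partial_{x'}^\alpha\Phi(x)\bigr)_{|\alpha|\leq k+1},\qquad
 j^kp'(x),\qquad j^k\theta(\pi(x)),\qquad j^k\wt\theta(\pi(\Phi(x))),
\end{equation}
where each jet stands for its Taylor coefficients. Apply $\partial_{x'}^\alpha\partial_n^l$, with $|\alpha|+l\leq k$, to the first equation in \eqref{eq:CK}. The derivatives of $\Phi$ that occur on the right have order at most $k+1$ and contain at most $l$ differentiations in $x_n$. By induction on $l$, the jet $j^{k+1}\Phi(x)$ is a smooth function of \eqref{eq:list}. By the second equation, so is $j^kP(x)$. This function depends only on the model and on the chosen normal form. It is defined on an open subset of a Euclidean space of dimension
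\begin{equation*}
 D_k=n+n\binom{n+k}{n-1}+(d-1)\binom{n+k}{n}+2q\binom{n-1+k}{n-1}.
\end{equation*}
Since
\begin{equation*}
 d\binom{n+k}{n}-D_k=\frac{k^n}{n!}+O(k^{n-1}),
\end{equation*}
we can fix $k$ so that the left side is positive. Let $\mathcal B$ be the union of the images of these countably many functions. It is thin, it is a countable union of compact sets, and it contains $j^kP(x)$. This proves the first assertion.

\emph{The constant model.} Let $\mathcal B'$ be the set of jets $j^kP(x)$ for which there are constants $\vartheta,\wt\vartheta$, a germ $\Phi$ of a diffeomorphism at $x$, an $\Fl$-valued germ $Q$ at $x$, and an index $i$ such that
\begin{enumerate}[label=(\alph*)]
\item $\zeta(x)\in Z_i$;
\item $F^T\bigl(\sum_j\wt\mu_jQ_j\bigr)F-g$ has zero $k$-jet at $x$;
\item if $i\geq1$, then $A_1P_i$ has zero $k$-jet at $x$.
\end{enumerate}
These are semialgebraic conditions on finitely many Taylor coefficients. Hence $\mathcal B'$ is semialgebraic by the Tarski--Seidenberg theorem. The jet found in the localization step belongs to $\mathcal B'$, with $Q=\wt P\circ\Phi$.

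We claim that $\mathcal B'\subset\mathcal B$. Choose $\mathcal N\ni\zeta(x)$ from the cover of $Z_i$. By (b), each $A_j\circ\zeta$ has the same $k$-jet as a matrix function whose kernel has constant dimension $m_j$. Together with (c), this shows that $h_0\circ\zeta,\dots,h_n\circ\zeta$ have zero $k$-jets at $x$. The functions $F\xi-\Psi_1$ and $p_d-\Psi_2$ are locally smooth linear combinations of $h_0,\dots,h_n$. Thus \eqref{eq:CK} holds at the level of $k$-jets, which is all that the count used. This proves the claim.

It follows that $\dim\mathcal B'\leq D_k$. The closure of a semialgebraic set is semialgebraic of the same dimension, and is a finite union of manifolds \cite[Chapter 2]{BCR98}. So $\overline{\mathcal B'}$ is closed and thin, and we may use it in place of $\mathcal B$.
\end{proof}

For $n=3$ and known eigenvalues one may take $k=9$, because $3+3\binom{12}{2}<\binom{12}{3}$.

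\subsection{Completion of the generic recovery}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mathcal G$ be the set of $P$ with $j^kP(M)\cap\mathcal B=\emptyset$. It is a countable intersection of open sets, and it is open when $\mathcal B$ is closed. It is dense by Lemma \ref{lem:avoid}.

Let $P\in\mathcal G$ and suppose that the DN maps agree. The diffeomorphism $\Phi$ of Theorem \ref{thm:gauge} is conformal by Proposition \ref{prop:local}. At a point of $\Gamma$, the conformal matrix $D\Phi$ fixes the tangent hyperplane pointwise and preserves its inner side. Hence $D\Phi=I$ on $\Gamma$.

By Liouville's theorem, $\Phi$ is either affine or of the form
\begin{equation*}
 \Phi(x)=y_*+c\,O\frac{x-x_*}{|x-x_*|^2},\qquad c>0,\quad O\in O(n).
\end{equation*}
In the second case $D\Phi(x)=c|x-x_*|^{-2}O(I-2e\otimes e)$ with $e=(x-x_*)/|x-x_*|$. This takes any given value at no more than two points, contradicting $D\Phi=I$ on $\Gamma$. So $\Phi$ is affine, and therefore $\Phi=\id$. The two metrics agree, and so do the conductivities by \eqref{eq:metric}.
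\end{proof}

\begin{remark}[Unknown inaccessible boundary]
The competitor may be defined on another bounded connected smooth domain $\wt\Omega$ whose boundary contains $\Gamma$ with the same outward normal. In that case \cite[Theorem 1.1 and Corollary 1.2(i)]{CFKU26} supplies an isometry between the two closed domains that fixes $\Gamma$. The proof above shows that it is the identity, so $\wt\Omega=\Omega$ as well.
\end{remark}

\section{Recovery in the determined cases}\label{sec:determined}

We prove Theorems \ref{thm:analytic} and \ref{thm:simple}. In this section $\sigma,\wt\sigma$ are smooth, satisfy (i) or (ii) of Theorem \ref{thm:analytic}, and have the same DN map on $\Gamma$. Let $\Phi$ be given by Theorem \ref{thm:gauge}, and let $v,\kappa$ be as in Lemma \ref{lem:strain}. That lemma applies in both cases, and $\kappa\equiv0$ in case (i).

\subsection{Boundary determination near a pole}

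On $\Gamma$ we have $v=0$, so $Dv=a\otimes\nu$ with $a=\partial_\nu v$. Moreover $\det D\Phi=1+a\cdot\nu>0$ there. The metrics $g$ and $\wt g$ agree on tangent vectors. In the splitting $T\partial M\oplus\R\nu$ we can thus write
\begin{equation*}
 g=\begin{pmatrix}G&b\\b^T&c\end{pmatrix},\qquad
 \wt g=\begin{pmatrix}G&\wt b\\\wt b^T&\wt c\end{pmatrix}\qquad\text{on }\Gamma.
\end{equation*}

\begin{lemma}[Boundary identities]\label{lem:boundary}
On $\Gamma$ we have
\begin{equation}\label{eq:boundary}
 \kappa=0,\qquad a\cdot\nu=0,\qquad\wt c=c,\qquad Ga=b-\wt b.
\end{equation}
If $a(x_0)=0$ at a point $x_0\in\Gamma$, then every unit eigenvector $u$ of $g(x_0)$ tangent to $\partial M$ satisfies
\begin{equation}\label{eq:compat}
 2u\cdot\partial_ua(x_0)=-\partial_\nu\kappa(x_0).
\end{equation}
\end{lemma}

\begin{proof}
In case (ii) write $g=\mu(I+\beta\,\omega\otimes\omega)$ and $\wt g=\wt\mu(I+\beta\,\wt\omega\otimes\wt\omega)$, where $\beta=\lambda_\perp/\lambda_\parallel-1\neq0$ is common to both. Then
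\begin{equation}\label{eq:tangential}
 G=\mu(I+\beta\,\omega_T\otimes\omega_T)=\wt\mu(I+\beta\,\wt\omega_T\otimes\wt\omega_T).
\end{equation}
Since $n-1\geq2$, both $\mu$ and $\wt\mu$ equal the smallest eigenvalue of $G$ if $\beta>0$, and the largest if $\beta<0$. So $\kappa=0$ on $\Gamma$ in both cases, and $g,\wt g$ have the same eigenvalues there. Equality of determinants gives $a\cdot\nu=0$, and equality of traces gives $\wt c=c$. The last identity in \eqref{eq:boundary} follows from $g(w,\nu)=\wt g(w,\nu+a)$ for tangent $w$.

If $a(x_0)=0$, then $v$ and $Dv$ vanish at $x_0$. Extend $u$ to a smooth unit eigenvector field. By \eqref{eq:strain}, $2u\cdot Dv\,u+\kappa=O(|x-x_0|^2)$. Its normal derivative at $x_0$ is therefore zero, that is, $2u\cdot D^2v(u,\nu)+\partial_\nu\kappa=0$. Finally $D^2v(u,\nu)=\partial_ua$ at $x_0$, because $Dv(x_0)=0$.
\end{proof}

\begin{proposition}[Exclusion of the reflections]\label{prop:pole}
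Let $x_0\in\Gamma$ be a nondegenerate pole of $\sigma$. There is a nonempty open set $\Sigma\subset\Gamma$ on which $a=0$ and $P_j\nu\neq0$ for all $j$. In case \textup{(i)}, $a$ vanishes in a neighborhood of $x_0$.
\end{proposition}

\begin{proof}
\emph{Simple eigenvalues.} Number the eigenvalues so that $gu_i=\mu_iu_i$, with $u_i$ as in Definition \ref{def:pole}. Near $x_0$ the matrix $G$ has distinct eigenvalues $\gamma_1,\dots,\gamma_{n-1}$ and a smooth orthonormal eigenframe $w_1,\dots,w_{n-1}$, with $\gamma_i=\mu_i$ and $w_i=u_i$ at $x_0$. Let $a_i,b_i,\wt b_i$ denote components in this frame. We have
\begin{equation*}
 \det(g-\gamma_iI)=-b_i^2\prod_{l\neq i}(\gamma_l-\gamma_i),
\end{equation*}
and likewise for $\wt g$. The two characteristic polynomials agree, so $\wt b_i^2=b_i^2$. Since $w_i\cdot\nu=0$,
\begin{equation*}
 b_i=w_i\cdot(g-\mu_nI)\nu=\sum_{l<n}(\mu_l-\mu_n)(w_i\cdot u_l)f_l .
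\end{equation*}
Hence $b_i=0$ and $db_i=(\mu_i-\mu_n)\,df_i\neq0$ at $x_0$. In particular $a(x_0)=0$.

The function $\wt b_i$ vanishes on the regular hypersurface $\{b_i=0\}$. The quotient $\wt b_i/b_i$ therefore extends smoothly near $x_0$, and it is the constant $1$ or $-1$. If it is $-1$, then $a_i=2b_i/\gamma_i$ by \eqref{eq:boundary}. At $x_0$ this gives
\begin{equation*}
 u_i\cdot\partial_{u_i}a=da_i(u_i)=\frac{2(\mu_i-\mu_n)}{\mu_i}\,df_i(u_i)\neq0,
\end{equation*}
which contradicts \eqref{eq:compat} because $\kappa\equiv0$. Thus $\wt b=b$ and $a=0$ near $x_0$. For $\Sigma$ take the part of this neighborhood where no $f_i$ vanishes. It is nonempty because $f_n(x_0)=1$ and $df_i(x_0)\neq0$ for $i<n$.

\emph{Known anisotropy ratio.} By \eqref{eq:tangential}, $\wt\omega_T\otimes\wt\omega_T=\omega_T\otimes\omega_T$. Choose the signs of the smooth local fields $\omega,\wt\omega$ so that both equal $\nu$ at $x_0$. Near $x_0$ we then have $\wt\omega\cdot\nu=\omega\cdot\nu>0$, and \eqref{eq:boundary} becomes
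\begin{equation}\label{eq:a-uniaxial}
 Ga=\mu\beta(\omega\cdot\nu)(\omega_T-\wt\omega_T).
\end{equation}
Let $L,\wt L$ be the differentials of $\omega_T,\wt\omega_T$ at $x_0$. For each tangent vector $w$ we have $\wt Lw=\pm Lw$. A vector space is not the union of two proper subspaces, so $\wt L=L$ or $\wt L=-L$.

If $\wt L=-L$, then \eqref{eq:a-uniaxial} gives $a(x_0)=0$ and $\partial_wa(x_0)=2\beta Lw$. Every unit tangent vector $w$ is an eigenvector of $g(x_0)$. By \eqref{eq:compat}, $w\cdot Lw$ has the same value for all of them, contrary to nondegeneracy. Hence $\wt L=L$, and $L\neq0$ by nondegeneracy. The open set $\Sigma$ of points near $x_0$ with $\omega_T\cdot\wt\omega_T>0$ is therefore nonempty. On it $\wt\omega_T=\omega_T\neq0$, so $a=0$, and $\omega$ is neither tangent nor normal.
\end{proof}

\subsection{Boundary jets and analytic continuation}

\begin{lemma}[Vanishing of the boundary jet]\label{lem:flat}
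The displacement $v$ vanishes to infinite order on the set $\Sigma$ of Proposition \ref{prop:pole}.
\end{lemma}

\begin{proof}
Let $\rho$ be the signed distance to $\partial M$, and extend the normal by $\nu=\nabla\rho$. Suppose that $v=\rho^lw$ near $\Sigma$ with $w$ smooth and $l\geq2$. This holds for $l=2$ because $a=0$ on $\Sigma$. Since $2l-2\geq l$, inequality \eqref{eq:strain} gives
\begin{equation}\label{eq:jet}
 2l\rho^{l-1}(u\cdot w)(u\cdot\nu)+\kappa=O(|\rho|^l)
\end{equation}
for all unit eigenvectors $u$ of $g$. In case (ii) the repeated eigenspace contains a unit vector orthogonal to $\nu$, so $\kappa=O(|\rho|^l)$. In case (i), $\kappa=0$. In both cases \eqref{eq:jet} yields $(u\cdot w)(u\cdot\nu)=0$ on $\Sigma$. The eigenvectors with $u\cdot\nu\neq0$ span $\R^n$ there, because every $P_j\nu$ is nonzero. So $w=0$ on $\Sigma$, and $v$ is divisible by $\rho^{l+1}$. The lemma follows by induction.
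\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:analytic}]
By Lemma \ref{lem:flat} and $g=\Phi^*\wt g$, the metrics $g$ and $\wt g$ have the same Taylor series at a point of $\Sigma$. The same is true of $\sigma$ and $\wt\sigma$. They are real analytic and $M$ is connected, so they agree on $M$.
\end{proof}

\subsection{Propagation for smooth conductivities}

Without analyticity we must carry the information first along the boundary and then into the interior.

\begin{proof}[Proof of Theorem \ref{thm:simple}]
Here $\Gamma=\partial M$ and $\kappa\equiv0$.

\emph{Propagation along the boundary.} Let $f=\min_i|f_i|$, a continuous function on $\partial M$. There \eqref{eq:strain} reads $2|f_i||u_i\cdot a|\leq K|a|^2$. Summing over $i$ gives $f|a|\leq K|a|^2$. So at each boundary point
\begin{equation}\label{eq:dichotomy}
 a=0\qquad\text{or}\qquad|a|\geq f/K.
\end{equation}
Consequently, if $a$ vanishes at one point of a connected subset of $\{f>0\}$, it vanishes on all of that subset.

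Let $V$ be the interior of $\{a=0\}$ in $\partial M$. It is nonempty by Proposition \ref{prop:pole}. Let $x\in\overline V$. Then $a$ vanishes to infinite order at $x$. By \eqref{eq:transversal}, the functions $f_i$ that vanish at $x$ can be taken as some of the coordinates on a small cube centered at $x$. In this cube $\{f>0\}$ is a dense union of open orthants. Each orthant contains a ray from $x$ along which $f$ is bounded below by a positive multiple of the distance to $x$. By \eqref{eq:dichotomy}, $a$ vanishes on this ray near $x$, and hence on the orthant. Thus $x\in V$. Since $\partial M$ is connected, $a\equiv0$.

\emph{Propagation into the interior.} Now $v$ and $Dv$ vanish on $\partial M$, so the extension of $v$ by zero belongs to $C^{1,1}(\R^n)$. Orient the unit eigenvectors by $u_i\cdot\nabla t>0$. They then form a smooth frame on $M$, and $u_i\cdot\nabla t$ has a positive lower bound. Put $t_1=\max_Mt$ and
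\begin{equation*}
 H(\tau)=\sup\{|v(x)|:x\in M,\ t(x)\geq\tau\},\qquad\tau\leq t_1.
\end{equation*}
Extend $t$ smoothly to $\R^n$. There is $\varepsilon_0>0$ such that $t$ increases along each segment $x+\varepsilon u_i(x)$ with $x\in M$ and $0\leq\varepsilon\leq\varepsilon_0$. On this segment $|v|\leq H(t(x))$. Taylor's formula gives
\begin{equation*}
 |Dv(x)u_i(x)|\leq2H(t(x))/\varepsilon+K\varepsilon,\qquad0<\varepsilon\leq\varepsilon_0.
\end{equation*}
As $H$ is bounded, optimizing in $\varepsilon$ yields $|Dv(x)|^2\leq KH(t(x))$. Inserting this in \eqref{eq:strain}, we obtain
\begin{equation*}
 |\partial_{u_i}(u_i\cdot v)|\leq|u_i\cdot Dv\,u_i|+K|v|\leq KH(t).
\end{equation*}
The forward integral curve of $u_i$ from any interior point reaches $\partial M$, since $t$ increases along it at a rate bounded below. At that end $v=0$. Integrating along these curves for $i=1,\dots,n$ gives
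\begin{equation*}
 H(\tau)\leq K\int_\tau^{t_1}H(\tau')\,d\tau'.
\end{equation*}
Gronwall's inequality implies $H\equiv0$. Hence $\Phi=\id$ and $\sigma=\wt\sigma$.
\end{proof}

\appendix

\section{Two orientations with the same measurements}\label{app:counter}

We prove Theorem \ref{thm:counter}. The diffeomorphism slides the circles of a solid torus along themselves, so that its derivative is a rotation times a simple shear. The axes are arranged so that the shear acts on $\sigma$ as a reflection.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
\emph{An algebraic identity.} Let $u$ be a unit vector, let $w\perp u$, and put $J=I-2u\otimes u$ and $z=u+w/2$. Suppose that $\sigma$ is a symmetric matrix with $\sigma z=\alpha u$ for some $\alpha\in\R$. We have $J(I+u\otimes w)=I-2u\otimes z$ and $z\cdot u=1$. Therefore
\begin{equation*}
 (I-2u\otimes z)\,\sigma\,(I-2z\otimes u)=\sigma-4\alpha\,u\otimes u+4\alpha\,u\otimes u=\sigma,
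\end{equation*}
which is equivalent to
\begin{equation}\label{eq:twin}
 (I+u\otimes w)\,\sigma\,(I+u\otimes w)^T=J\sigma J.
\end{equation}

\emph{A family of rotations.} Choose orthonormal coordinates centered at the center of $B$ so that $\sigma_0e_n=\lambda_0e_n$ with $\lambda_0$ simple. For $y\perp e_n$ let $O_y=\exp(y\otimes e_n-e_n\otimes y)$. The derivative of $y\mapsto O_y\sigma_0^{-1}O_y^Te_n$ at zero is $\lambda_0^{-1}I-\sigma_0^{-1}$, which is an automorphism of $e_n^\perp$. By the inverse function theorem there is a smooth map $c\mapsto O(c)\in SO(n)$, defined for small $c\perp e_n$, such that
\begin{equation}\label{eq:Oc}
 O(0)=I,\qquad O(c)\sigma_0^{-1}O(c)^Te_n\ \text{ is parallel to }\ e_n+c.
\end{equation}

\emph{The diffeomorphism.} Let $R_\tau$ be the rotation through the angle $\tau$ in the $(x_1,x_2)$-plane. Put
\begin{equation*}
 \varrho=(x_1^2+x_2^2)^{1/2},\qquad u=\varrho^{-1}(-x_2,x_1,0,\dots,0).
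\end{equation*}
Since $n\geq3$, we have $u\perp e_n$. Take $\psi\in C_c^\infty(B\cap\{\varrho>0\})$, invariant under all $R_\tau$ and small in $C^1$, with $\psi(x_*)=0$ and $\nabla\psi(x_*)\neq0$ at some point $x_*$. Then $\Phi(x)=R_{\psi(x)}x$ is a diffeomorphism with inverse $x\mapsto R_{-\psi(x)}x$. It is the identity outside $\operatorname{supp}\psi$, and
\begin{equation*}
 D\Phi=R_\psi(I+u\otimes w),\qquad w=\varrho\nabla\psi\perp u,\qquad\det D\Phi=1.
\end{equation*}

\emph{The conductivities.} Choose $\phi\in C_c^\infty(B\cap\{\varrho>0\})$ equal to one on $\operatorname{supp}\psi$, and set
\begin{equation*}
 Q=\exp\Bigl(\frac\pi2\,\phi\,(u\otimes e_n-e_n\otimes u)\Bigr),\qquad c=\frac12Q^Tw.
\end{equation*}
On $\operatorname{supp}\psi$ we have $Qe_n=u$, so $c\perp e_n$ everywhere. Define
\begin{equation*}
 \sigma=Q\,O(c)\,\sigma_0\,O(c)^TQ^T,\qquad\wt\sigma=\Phi_*\sigma.
\end{equation*}
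Both are smooth and equal $\sigma_0$ outside $B$, and they have the same DN map. The eigenvalues of $\sigma$ are those of $\sigma_0$.

By \eqref{eq:Oc}, on $\operatorname{supp}\psi$ the vector $\sigma^{-1}u$ is parallel to $Q(e_n+c)=u+w/2$. Thus \eqref{eq:twin} applies there and gives
\begin{equation*}
 \wt\sigma\circ\Phi=(R_\psi J)\,\sigma\,(R_\psi J)^T.
\end{equation*}
Outside $\operatorname{supp}\psi$ we have $\wt\sigma=\sigma$. Hence $\wt\sigma$ also has the eigenvalues of $\sigma_0$ at every point.

Finally, $\Phi(x_*)=x_*$ and $\wt\sigma(x_*)=J\sigma(x_*)J$. Since $w(x_*)\neq0$, the vector $u$ is not an eigenvector of $\sigma(x_*)$. So $J$ does not commute with $\sigma(x_*)$, and $\wt\sigma(x_*)\neq\sigma(x_*)$.
\end{proof}

\begin{thebibliography}{CFKU26}

\bibitem[ALA+11]{ALA11} J.-F. P. J. Abascal, W. R. B. Lionheart, S. R. Arridge, M. Schweiger, D. Atkinson and D. S. Holder, \emph{Electrical impedance tomography in anisotropic media with known eigenvectors}, Inverse Problems \textbf{27} (2011), 065004.

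\bibitem[Ale90]{Ale90} G. Alessandrini, \emph{Singular solutions of elliptic equations and the determination of conductivity by boundary measurements}, J. Differential Equations \textbf{84} (1990), 252--272.

\bibitem[AdHG17]{AdHG17} G. Alessandrini, M. V. de Hoop and R. Gaburro, \emph{Uniqueness for the electrostatic inverse boundary value problem with piecewise constant anisotropic conductivities}, Inverse Problems \textbf{33} (2017), 125013.

\bibitem[AG01]{AG01} G. Alessandrini and R. Gaburro, \emph{Determining conductivity with special anisotropy by boundary measurements}, SIAM J. Math. Anal. \textbf{33} (2001), 153--171.

\bibitem[BJ87]{BJ87} J. M. Ball and R. D. James, \emph{Fine phase mixtures as minimizers of energy}, Arch. Rational Mech. Anal. \textbf{100} (1987), 13--52.

\bibitem[BCR98]{BCR98} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

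\bibitem[Bre92]{Bre92} W. R. Breckon, \emph{The problem of anisotropy in electrical impedance tomography}, Proc. 14th Int. Conf. IEEE Engineering in Medicine and Biology Society (Paris, 1992), vol.~5, 1734--1735.

\bibitem[Cal80]{Cal80} A. P. Calder\'on, \emph{On an inverse boundary value problem}, Seminar on Numerical Analysis and its Applications to Continuum Physics, Soc. Brasil. Mat., 1980, 65--73.

\bibitem[CFKU26]{CFKU26} C. I. C\^arstea, A. Feizmohammadi, K. Krupchyk and G. Uhlmann, \emph{The anisotropic Calder\'on problem and its linearizations from local boundary measurements}, arXiv:2612.32591.

\bibitem[DY84]{DY84} D. M. DeTurck and D. Yang, \emph{Existence of elastic deformations with prescribed principal strains and triply orthogonal systems}, Duke Math. J. \textbf{51} (1984), 243--260.

\bibitem[GL09]{GL09} R. Gaburro and W. R. B. Lionheart, \emph{Recovering Riemannian metrics in monotone families from boundary data}, Inverse Problems \textbf{25} (2009), 045004.

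\bibitem[GR70]{GR70} M. L. Gromov and V. A. Rokhlin, \emph{Embeddings and immersions in Riemannian geometry}, Russian Math. Surveys \textbf{25} (1970), no.~5, 1--57.

\bibitem[ISS26]{ISS26} J. Ilmavirta, T. Saksala and H. Schl\"uter, \emph{Travel time tomography for elliptically anisotropic elastic planar media}, arXiv:2610.13747.

\bibitem[KV84]{KV84} R. V. Kohn and M. Vogelius, \emph{Identification of an unknown conductivity by means of measurements at the boundary}, SIAM--AMS Proc. \textbf{14} (1984), 113--123.

\bibitem[LLS20]{LLS20} M. Lassas, T. Liimatainen and M. Salo, \emph{The Poisson embedding approach to the Calder\'on problem}, Math. Ann. \textbf{377} (2020), 19--67.

\bibitem[LU01]{LU01} M. Lassas and G. Uhlmann, \emph{On determining a Riemannian manifold from the Dirichlet-to-Neumann map}, Ann. Sci. \'Ecole Norm. Sup. \textbf{34} (2001), 771--787.

\bibitem[LU89]{LU89} J. M. Lee and G. Uhlmann, \emph{Determining anisotropic real-analytic conductivities by boundary measurements}, Comm. Pure Appl. Math. \textbf{42} (1989), 1097--1112.

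\bibitem[Lio97]{Lio97} W. R. B. Lionheart, \emph{Conformal uniqueness results in anisotropic electrical impedance imaging}, Inverse Problems \textbf{13} (1997), 125--134.

\bibitem[OAI26]{OAI26} OpenAI, \emph{Smooth anisotropic uniqueness in the Calder\'on problem from one boundary patch}, preprint, September 2026, \texttt{github.com/openai/math}.

\end{thebibliography}

\end{document}
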